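\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newcommand{\cz}{\mathbb{C}}
\newcommand{\nz}{\mathbb{N}}
\newcommand{\qz}{\mathbb{Q}}
\newcommand{\rz}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\fp}{\mathbb{F}_p}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\uu}{\mathbb{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ind}{\operatorname{ind}}

\newtheorem{corollary}{Corollary}
\newtheorem{theorem}[corollary]{Theorem}
\newtheorem*{mtheorem}{Main Theorem}
\newtheorem{proposition}[corollary]{Proposition}
\newtheorem{lemma}[corollary]{Lemma}
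\theoremstyle{remark}
\newtheorem{remark}[corollary]{Remark}

\begin{document}

\title[Eta invariants and the cusps of finite covers]{Eta invariants and the cusps of finite covers of hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On an arithmetic hyperbolic spin manifold with cusps, we prove that eta invariants are the only obstruction to extending stably a flat bundle of finite holonomy from the cusps to the interior. For a noncompact arithmetic hyperbolic orbifold, a bordism class is shown to be the only obstruction to prescribing all the non-toral cusps of a manifold cover. We also prove that finite covers generate the equivariant stable cohomotopy of every cubulated hyperbolic group.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

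When the local term in the index formula of Atiyah, Patodi and Singer \cite{aps1} vanishes, the eta invariant of the boundary must be an integer. Long and Reid \cite{lr1} applied this to hyperbolic $4$-manifolds and found that certain flat $3$-manifolds cannot be the only cusp of an orientable one, against a conjecture of Farrell and Zdravkovska \cite{fz}. Their argument is among the motivations of Loya, Moroianu and Park \cite{lmp}, who study the conformal invariance of the eta invariant and the regularity of the eta function on manifolds with cusps. In this paper we take up the converse problem: if the obstructions of this kind vanish, do the data given on the cusps extend to the interior? We answer it for finite covers and for flat bundles.

For an elliptic self-adjoint operator $D$ on a closed manifold put $\eta(D)=\eta(D,0)+\dim\ker D$. Let $S$ be a closed spin manifold of odd dimension, $E$ a Hermitian bundle with connection on $S$, and $D_E$ the twisted Dirac operator. By a \emph{flat bundle} we always mean a flat Hermitian bundle of constant rank with \emph{finite holonomy}. For a flat bundle $\alpha$, the number
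\[
\rho(S,E,\alpha):=\tfrac12\big(\eta(D_{E\otimes\alpha})-\rk(\alpha)\,\eta(D_E)\big)\in\qz/\zz
\]
is independent of the metric and of the connection, and it vanishes when $S$, $E$ and $\alpha$ bound together \cite{aps3}.

Let $\Gamma$ be a lattice in $\mathrm{Isom}(\hh^n)$, $n\geq3$. We call $\Gamma$ \emph{admissible} if $n=3$ or if $\Gamma$ is arithmetic of simplest type. Every non-uniform arithmetic lattice is admissible. Remove from $\hh^n$ an invariant family of open horoballs with disjoint closures, one at each parabolic point. We denote the rest by $\tilde M$, and call the compact orbifold $M=\Gamma\backslash\tilde M$ the \emph{core}. Its boundary is the union of the cusp sections.

The homotopy quotient $E\Gamma\times_\Gamma\tilde M$, which may be replaced by $M$ when $\Gamma$ is torsion-free, carries a vector bundle $\tau$ induced by $T\tilde M$. Let $F\to\partial M$ be a finite orbifold cover, where $F$ is a closed manifold. Covers are never assumed connected. Then $F$ maps to the homotopy quotient, and $\tau$ pulls back to $TF\oplus\rz$. We say that $F$ \emph{bounds formally} if it is the boundary of a compact manifold $W$ over which this map extends, together with a stable isomorphism between $TW$ and the pull-back of $\tau$ which extends the given one. This is the vanishing of a class in a twisted framed bordism group, and it obviously holds if $F$ is the boundary of a manifold cover of $M$.

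\begin{mtheorem}
Let $M$ be the core of an admissible lattice.
\begin{enumerate}
\item If $F\to\partial M$ bounds formally, then $M$ has a finite cover which is a manifold and whose boundary is, as a cover of $\partial M$, the disjoint union of $F$ and of tori.
\item Let $M$ be a spin manifold of even dimension and $\alpha$ a flat bundle on $\partial M$. There exist flat bundles $\omega_0,\omega_1$ on $M$ and an isomorphism of flat bundles
\[\alpha\oplus\omega_0|_{\partial M}\cong\omega_1|_{\partial M}\]
if and only if $\rho(\partial M,E,\alpha)=0$ for every vector bundle $E$ on $M$.
\item Let $M$ be a closed spin manifold of odd dimension. Every homomorphism $K^0(M)\to\qz/\zz$ has the form $E\mapsto\rho(M,E,\alpha)$ for some flat bundle $\alpha$.
\end{enumerate}
\end{mtheorem}

By the first part, a collection of non-toral covers of the cusp sections is the full set of non-toral cusps of a manifold cover if and only if it bounds formally after adding tori. In Corollary \ref{c:four} we compute the obstruction for covers of odd monodromy in dimension $4$, and find exactly the condition of Long and Reid. We do not know how to remove the additional tori, and we do not settle the conjecture of \cite{fz} for non-orientable manifolds.

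The spin and parity assumptions serve only to express the result through Dirac operators; Theorem \ref{t:flat} is the general statement. It implies that on a closed admissible manifold, every complex vector bundle with torsion Chern classes is stably isomorphic to a flat bundle. Negative curvature is essential. On a flat $3$-torus $S$, for instance, the spectrum of the Dirac operator twisted by a flat bundle is symmetric and its kernel has even dimension, so $\rho(S,\cz,\alpha)=0$ for every $\alpha$.

The method applies to every word-hyperbolic group which acts properly and cocompactly on a CAT(0) cube complex. For such a group $\Gamma$, with or without torsion, we prove in Theorem \ref{t:burnside} that the Burnside ring of finite $\Gamma$-sets maps onto the equivariant stable cohomotopy $\pi^0_\Gamma(\underline{E}\Gamma)$. These are two of the Burnside rings of an infinite group introduced by L\"uck \cite{lueck}.

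Let us compare with earlier work. Long and Reid \cite{lr2} and McReynolds \cite{mcr} showed that every flat manifold is one of the cusps of some arithmetic manifold, and McCoy and Sell \cite{ms} determined the commensurability classes in which it occurs. These results prescribe a single cusp and leave the others free, so no global obstruction appears. The classes of flat bundles in $K$-theory have been studied by Ramras \cite{ramras}, and Willett \cite{willett} exhibits aspherical spaces whose torsion $K$-theory they fail to generate. The closest precedent for our method is the virtual domination theorem for $3$-manifolds of Sun \cite{sun} and Liu--Sun \cite{liusun}. From them we take the idea of embedding a quasiconvex piece in a finite cover. Their pieces are built from nearly geodesic pairs of pants. Ours come from a contracting map, which is a modification of the canonical completion and retraction of Haglund and Wise \cite{hw}. We rely throughout on Agol's theorem \cite{agol}.

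The paper is organized as follows. Section \ref{s:cube} fixes the cube complexes. In Section \ref{s:contract} we construct finite covers which map back to the base by a strong contraction and lose no homology modulo $p$. In Section \ref{s:stable} we show that after such a contraction a stable cohomotopy class becomes a difference of two covers. Sections \ref{s:cusps} and \ref{s:flat} prove the Main Theorem. They use walls which stay away from the cusps, and these are constructed in Appendix \ref{s:walls}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cube complexes of large girth}\label{s:cube}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Until the end of Section \ref{s:stable}, $\Gamma$ is a \emph{cubulated hyperbolic group}: it is word-hyperbolic and acts properly and cocompactly on a CAT(0) cube complex $\tX$. By \cite{agol} it is virtually compact special, and we use the following consequences. The group $\Gamma$ is virtually torsion-free. Its quasiconvex subgroups, and their double cosets, are closed in the profinite topology \cite{hw,min}. It is \emph{good}, that is, it has the same cohomology with finite coefficients as its profinite completion \cite{mz}. Its quasiconvex subgroups are again cubulated hyperbolic groups \cite{hag}.

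A \emph{wall} of a cube complex is a class of parallel edges, and the walls of a cube are those of its edges. Two walls \emph{cross} if they contain adjacent sides of a square. After one cubical subdivision, the edges of $\tX$ have an invariant orientation which agrees on parallel edges. Every cube then has an initial vertex, and a coordinate in $[0,1]$ for each of its walls.

Let $\cG$ be the graph whose vertices are the cubes of $\tX$, each cube being joined to its faces of codimension one. This is the $1$-skeleton of the cubical subdivision, so it is $\delta$-hyperbolic for some $\delta$. Fix an integer $k$ so large that the following hold (see \cite[III.H.1.13, III.$\Gamma$.3.3]{bh}).
\begin{itemize}
\item[(k1)] An edge path in $\cG$ whose subpaths of length at most $k$ are geodesic is a $(3,2\delta)$-quasigeodesic, and it has distinct endpoints unless it is constant.
\item[(k2)] If a connected graph has a $(3,2\delta)$-quasi-isometric embedding in $\cG$, then every finite group acting on it has a vertex orbit of diameter at most $k$.
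\end{itemize}
Fix $R$ such that edges of cubes at distance at most $3k$ in $\cG$ are at distance at most $R$ in the $1$-skeleton of $\tX$. Call two walls of $\tX$ \emph{near} if they contain edges at distance at most $R$.

\begin{lemma}\label{l:girth}
There is a torsion-free normal subgroup $\Gamma_0$ of finite index with the following property. If two near walls have the same image in $X=\Gamma_0\backslash\tX$, they are equal; if their images cross, they cross.
\end{lemma}
\begin{proof}
There are finitely many orbits of pairs $(a,b)$ of near walls. If $a\neq b$, the set of $\gamma$ with $\gamma b=a$ is empty or a coset of a wall stabilizer. If $a$ and $b$ do not cross, the set of $\gamma$ such that $\gamma b$ crosses $a$ is a finite union of double cosets of wall stabilizers. Wall stabilizers are quasiconvex, so these sets are profinitely closed. They do not contain $1$, and we choose $\Gamma_0$ disjoint from them.
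\end{proof}

Fix such a $\Gamma_0$ and put $G=\Gamma/\Gamma_0$. A \emph{$G$-cover} of a $G$-space is a finite cover with a lift of the action. The $G$-covers of $X$ correspond to the finite $\Gamma$-sets. By the lemma, $X$ has the following properties, which pass to all its covers.
\begin{itemize}
\item[(S1)] There are no loops, and a vertex lies on at most one edge of each wall.
\item[(S2)] Two edges at a vertex whose walls cross span a square.
\end{itemize}
In particular closed cubes are embedded. We write $X^{(m)}$ for the subdivision of $X$ in which each edge is cut into $m$ equal parts.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Contracting maps from finite covers}\label{s:contract}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The $\ell$-fold cover of a circle maps back to the circle with degree one and derivative $1/\ell$. We need an equivariant analogue for $X$. Let $p$ be a prime, $X'\to X$ a $G$-cover, and $r:X'\to X$ another $G$-map. We say that $r$ is \emph{$p$-neutral} if for every subgroup $H\subset G$ the composite
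\[
H_*(X^H;\fp)\xrightarrow{\text{transfer}}H_*(X'^H;\fp)\xrightarrow{\ r_*\ }H_*(X^H;\fp)
\]
is the identity. The first step slows down only some of the edges.

\begin{lemma}\label{l:step}
Let $X$ be a compact nonpositively curved cube complex with oriented walls which satisfies \textup{(S1)} and \textup{(S2)}. Let $G$ act on $X$, preserving the orientations and a set of \emph{marked} walls. Let $\ell>1$ with $\ell\equiv1\bmod p$. There exist a $G$-cover $X'\to X$ and a $p$-neutral map $r:X'\to X$ such that:
\begin{enumerate}
\item[(a)] $r$ maps each cube affinely into a cube. An edge lying over a wall $b$ goes to a segment parallel to the edges of $b$, of length $0$, $1/\ell$ or $1$.
\item[(b)] If $j\geq1$ directions of a cube $c'$ lie over marked walls and have images of length $1$, then $r$ maps the interior of $c'$ into the interior of a cube with at least $j+1$ marked walls.
\item[(c)] Each vertex $x$ of $X$ is the image under $r$ of exactly one vertex of $X'$, and this vertex lies over $x$.
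\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cW$ be the right-angled Coxeter group generated by the walls of $X$, in which crossing walls commute. It acts on the right on the vertices: $xb$ is the other end of the edge of $b$ at $x$ if there is one, and $xb=x$ otherwise. This is an action by (S1) and (S2). For a set $J$ of pairwise crossing walls, let $\lk J$ be the set of walls crossing every member of $J$. By (S2) and nonpositive curvature,
\begin{equation}\label{e:link}
\text{$\lk J$ preserves the set of initial vertices of cubes whose set of walls is $J$.}
\end{equation}

For any set of generators there is a retraction of $\cW$ which fixes them and kills the others. Let $Q$ be the quotient of $\cW$ by the subgroup of elements all of whose retractions act trivially on the vertices. Then $Q$ is finite and acts on the vertices, and both the retractions and the action of $G$ descend to it. Denote by $\pr_J$ the retraction of $Q$ associated with $\lk J$, and by $Q_b$ the image of $\pr_{\{b\}}$. Thus $\pr_\emptyset$ is the identity, $b$ commutes with $Q_b$, and
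\begin{equation}\label{e:retr}
\pr_{J\cup\{b\}}(w)=\pr_J(w)\qquad\text{for $b\in\lk J$ and $w\in Q_b$}.
\end{equation}

\emph{The cover.} A \emph{state} at a vertex $x$ is a pair $(w,t)$, where $w\in Q$ and $t$ is a function from the marked walls to $\zz/\ell=\{0,\dots,\ell-1\}$, subject to two conditions. Writing $J$ for the support of $t$ and $q=xw^{-1}$, we ask that
\[
\text{$q$ is the initial vertex of a cube whose set of walls is $J$},\qquad \pr_J(w)=1 .
\]
Along an oriented edge from $x$ to $xb$ we transport a state $(w,t)$ to $(w',t')$ as follows, where $e_b$ is the indicator function of $b$ and $q'=xbw'^{-1}$.
\begin{itemize}
\item The move is \emph{slow} if $b$ is marked, $b\in J\cup\lk J$ and $w\in Q_b$. Then $t'=t+e_b$. If $t_b\neq\ell-1$ we put $w'=wb$, so that $q'=q$. If $t_b=\ell-1$ we put $w'=bwb=w$, so that $q'=qb$.
\item The move is \emph{fast} if $b\in\lk J$ and it is not slow. Then $t'=t$, $w'=bwb$ and $q'=qb$.
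\item Otherwise the move is \emph{idle}. Then $t'=t$, $w'=wb$ and $q'=q$.
\end{itemize}
In the slow case $q$ is the initial vertex of an edge of $b$, by \eqref{e:link}. Hence \eqref{e:link} and \eqref{e:retr} show in all cases that $(w',t')$ is a state at $xb$.

The transport is bijective. Indeed, a state $(w',t')$ at $xb$ with support $J'$ has the following unique predecessor, which is a state for the same reasons:
\[
\begin{array}{ll}
(w'b,\ t'-e_b)&\text{if $b\in J'$ and $w'b\in Q_b$,}\\
(w',\ t'-e_b)&\text{if $b\in\lk J'$, $b$ is marked and $w'\in Q_b$,}\\
(bw'b,\ t')&\text{in the other cases with $b\in\lk J'$,}\\
(w'b,\ t')&\text{in all remaining cases.}
\end{array}
\]
Suppose that $a$ crosses $b$. Then $a\in Q_b$, so a move across $a$ does not affect the condition $w\in Q_b$. Nor does it affect $t_b$ or the condition $b\in\lk J$. The move across $b$ is therefore given by the same formula before and after the move across $a$, and the two formulas commute. Thus transport around a square is trivial, and the states are the vertices of a $G$-cover $X'$.

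\emph{The map.} Send a state to the point with coordinates $t_a/\ell$, $a\in J$, in the cube at $q$ with walls $J$. A slow move increases the $b$-coordinate by $1/\ell$. A fast move translates the point along the edge of $b$ at $q$, if there is one, and otherwise fixes it. An idle move fixes it. Consider a cube $c'$ with initial state $(w,t)$. The walls in $J$ and the directions of $c'$ in which the point moves cross pairwise and have edges at $q$, so they span a cube. By the preceding paragraph and (S2), parallel edges of $c'$ move the point in the same way. Hence the map extends affinely over $c'$. This defines $r$ and proves (a).

A state is mapped to a vertex only if $t=0$. Then $w=1$ and $q=x$, which proves (c). In the situation of (b) the $j$ directions are fast, so they lie in $\lk J$. As they are marked and not slow, $w\neq1$, and therefore $J\neq\emptyset$. On the interior of $c'$ the coordinates of $r$ in these $j$ directions and in the directions of $J$ lie in $(0,1)$. This proves (b).

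\emph{Neutrality.} The assignment $(w,t)\mapsto q$ defines a cubical map $r_0$, which is $G$-homotopic to $r$ by the linear homotopy in each cube. The space $X^H$ has a cell $c^H$ for each $H$-invariant cube $c$. The transfer of this cell is the sum of its lifts, which are indexed by the $H$-fixed states at the initial vertex of $c$. Let $D$ be the set of walls of $c$. The image of a lift under $r_0$ depends only on $w$, $J$ and $t|_D$. The other values of $t$ on $J$ are arbitrary nonzero constants on the $H$-orbits in $J\setminus D$. So the states with $J\not\subset D$ contribute a multiple of $\ell-1$, which is zero modulo $p$.

Suppose that $J\subset D$ and that $r_0$ collapses no direction of the lift. A direction $b\in J$ is not idle, so it is slow and $w\in Q_b$. By \eqref{e:retr}, $w=\pr_J(w)=1$. All marked directions in $D$ are then slow, so $t_b=\ell-1$ for each of them. There is exactly one such state. It is fixed by $H$, and on the corresponding lift $r_0$ is the covering map. The composite is thus the identity on cellular chains modulo $p$.
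\end{proof}

We return to the complex $X$ of Section \ref{s:cube}. Given a cubical map, call a wall of its source \emph{active} if its edges are not collapsed.

\begin{proposition}\label{p:contract}
For every $m$ and every prime $p$ there exist a $G$-cover $X'\to X$ and a $p$-neutral cubical map $\phi:X'\to X^{(m)}$ such that:
\begin{enumerate}
\item In the universal cover $\tX$ of any component of $X'$, two distinct active walls which are near cross each other.
\item There is an equivariant lift $v\mapsto v'$ of the vertices of $X$ with $\phi(v')=v$. If $v$ is an isolated point of $X^g$, $g\in G$, then $v'$ is the only fixed point of $g$ in $\phi^{-1}(v)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose $\ell\equiv1\bmod p$ with $\ell>2m(R+2)$. Start from $X_0=X$ with all walls marked, and apply Lemma \ref{l:step} repeatedly to obtain maps $r_i:X_i\to X_{i-1}$. Put $\psi_i=r_1\circ\dots\circ r_i$, and mark in $X_i$ the walls whose edges have $\psi_i$-images of length $1$. The other edges have images of length at most $1/\ell$. By (b) and induction on $i$, the interior of a cube of $X_i$ with $j\geq1$ marked walls is mapped by $\psi_i$ into the interior of a cube of dimension at least $i+j$. For $i=\dim X$ there are consequently no marked walls. Let $X'$ and $\psi$ be this $X_i$ and $\psi_i$. The map $\psi$ is $p$-neutral, since the transfers compose.

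Round each coordinate of the $\psi$-image of each vertex to the nearest multiple of $1/m$, downwards in case of a tie. This defines a cubical $G$-map $\phi:X'\to X^{(m)}$, which is $G$-homotopic to $\psi$.

An active edge over a wall $a$ of $X$ contains a point whose $\psi$-image has $a$-coordinate in $[\frac1{2m},1-\frac1{2m}]$. Take two such points, on active edges at distance at most $R$ which lie over $a$ and $b$. They are joined by a path whose image has length at most $(R+2)/\ell<1/2m$. At the end of this path both the $a$-coordinate and the $b$-coordinate lie in $(0,1)$. Hence $a$ and $b$ are equal or cross, and (1) follows from Lemma \ref{l:girth}.

The lift in (2) is given by (c). It suffices to prove the last assertion for a single map $r_i$, because a fixed point over an isolated fixed point is isolated, and because $\phi$ and $\psi$ send a fixed point to the same component of $X^g$. Let $z$ be a fixed point with $r_i(z)=v$ isolated. The initial vertex $z_0$ of the smallest cube containing $z$ is joined to $z$ by a fixed segment. So $r_i(z_0)=v$, and $z_0$ is the lift of $v$ given by (c). It is an isolated fixed point, hence $z=z_0$.
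\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Stable cohomotopy and finite covers}\label{s:stable}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A \emph{partial $G$-cover} $B$ of a cube complex is an equivariant functor which assigns a finite set $B(c)$ to each cube and an injection $B(c)\to B(c')$ to each inclusion $c\subset c'$. If all these injections are bijective, $B$ is the same thing as a $G$-cover. We call $B$ \emph{free} if the stabilizer of each cube $c$ acts freely on $B(c)$. A partial cover can overlap itself over a ball, so in general it embeds in no cover. Contraction removes this defect, and here hyperbolicity is used in an essential way.

\begin{proposition}\label{p:embed}
Let $\phi:X'\to X^{(m)}$ be as in Proposition \ref{p:contract} and let $B$ be a partial $G$-cover of $X^{(m)}$. Then $\phi^*B$ embeds equivariantly in a $G$-cover $Y$ of $X'$. If $B$ is free, $Y$ can be chosen free.
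\end{proposition}
\begin{proof}
We treat each $G$-orbit of components of $X'$ separately. Such an orbit corresponds to a subgroup $\Gamma'\subset\Gamma$ of finite index, and its $G$-covers correspond to finite $\Gamma'$-sets. Regard $\phi$ as a map on $\tX$. Let $\cE$ be the graph whose vertices are the pairs $(c,s)$ with $c$ a cube of $\tX$ and $s\in B(\phi c)$. We join $(c,s)$ to $(c',s')$ if $c$ is a face of codimension one of $c'$ and $s$ maps to $s'$. The group $\Gamma'$ acts on $\cE$ with finitely many orbits, and $\cE$ projects to $\cG$.

Let $\cS\subset\cE$ be a connected subgraph of diameter at most $3k$, and let $\cV$ be the set of active walls of its cubes. These are the only active walls which meet the convex hull of the cubes of $\cS$. They cross pairwise by Proposition \ref{p:contract}, so the hull contains a cube $e$ whose set of walls is $\cV$. Every cube in the hull has the same image under $\phi$ as the face of $e$ which is in the same position relative to $\cV$. Consequently:
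\begin{itemize}
\item[($*$)] the cube $\phi e$ depends only on $\cS$, it contains the image of every cube in the hull, and all vertices of $\cS$ define the same element of $B(\phi e)$.
\end{itemize}

We claim that if $(c,s)$ and $(c',s')$ are joined by a path $\cS$ of length at most $k$, then they are joined by a lift of a geodesic of $\cG$. Along a geodesic from $c$ to $c'$, each step adds a wall to the current cube or removes one. The possible orders of these steps are the linear extensions of the nesting order on the corresponding walls of the subdivision. The active walls involved belong to $\cV$, so they cross pairwise. Hence no removal of an active wall is forced to precede an addition of an active wall, and we may choose the geodesic so that all such additions come before all such removals. Its image under $\phi$ then increases up to some face $c''$ of $\phi e$ and afterwards decreases. By ($*$) and the injectivity of $B(c'')\to B(\phi e)$, the elements $s$ and $s'$ have the same image in $B(c'')$. This gives the required lift.

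Shortest paths in $\cE$ therefore project to paths as in (k1). It follows that each component $\cD$ of $\cE$ projects injectively to $\cG$, by a $(3,2\delta)$-quasi-isometric embedding. Its stabilizer $H\subset\Gamma'$ acts on $\cD$ cocompactly, so $H$ is quasiconvex. The elements $\gamma$ for which the projections of $\gamma\cD$ and $\cD$ meet form finitely many double cosets of $H$. By separability there is a subgroup $H'\supset H$ of finite index in $\Gamma'$ which meets none of them except $H$. Choose such an $H'$ for a representative $\cD$ of each orbit of components, and let $Y$ be the cover associated with the disjoint union of the sets $\Gamma'/H'$. Send each vertex of $\gamma\cD$ to $\gamma H'$. This is an equivariant map $\phi^*B\to Y$. Two vertices over the same cube with the same image lie in the same component, by the choice of $H'$, and hence coincide.

Assume now that $B$ is free, and let $h\in H$ have finite order. By (k2) it preserves a connected subgraph $\cS\subset\cD$ of diameter at most $3k$. By ($*$) its image in $G$ fixes an element of $B(\phi e)$. This image is therefore trivial, and $h=1$ because $\Gamma_0$ is torsion-free. So $H$ is torsion-free and has finite cohomological dimension. Being good, it has a torsion-free profinite completion. This completion is the closure of $H$ in $\widehat{\Gamma'}$, since all subgroups of finite index in $H$ are separable. The conjugates in $\widehat{\Gamma'}$ of the nontrivial torsion elements of $\Gamma'$ form finitely many conjugacy classes, hence a compact set, which is disjoint from that closure. Some open subgroup containing $H$ also misses this set. We may thus take $H'$ torsion-free, and then $Y$ is free.
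\end{proof}

We next recall how stable cohomotopy is described by pairs of partial covers; see \cite{lms} for equivariant stable homotopy theory. Let $\uu$ be a countable $G$-set containing infinitely many copies of each orbit, and let $\uu_0$ be the union of its free orbits. Let $\cC$ be the $G$-category of pairs $(A,B)$ of finite subsets of $\uu$. A morphism $(A,B)\to(A',B')$ consists of injections $A\to A'$, $B\to B'$ and a bijection between the complements of their images. Let $\cC_0\subset\cC_1\subset\cC$ be the full subcategories defined by $A,B\subset\uu_0$ and by $B\subset\uu_0$, respectively.

For $H\subset G$, the fixed categories $\cC^H$ and $\cC_0^H$ are Quillen's group completions \cite{gray} of the groupoids of finite $H$-sets and of finite free $H$-sets. The equivariant Barratt--Priddy--Quillen theorem \cite{gumay} thus gives compatible $G$-equivalences
\begin{equation}\label{e:bpq}
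|\cC|\simeq\Omega^\infty\Sigma_G^\infty S^0,\qquad |\cC_0|\simeq\Omega^\infty\Sigma^\infty_GEG_+ .
\end{equation}
Under these equivalences a pair of $G$-covers $(Z,Y)$ corresponds to the difference $[Z]-[Y]$ of their transfer classes. A $G$-map $f:X\to|\cC|$ has at each point $x$ a \emph{value} $f_x$ in the Burnside ring $\pi_0|\cC^{G_x}|$ of the stabilizer. For $g\in G$, the number of $g$-fixed points of the virtual set $f_x$ is a locally constant function on $X^g$.

\begin{lemma}\label{l:approx}
For all large $m$, a $G$-map $f:X\to|\cC|$ is $G$-homotopic to the realization of an equivariant functor from the poset of cubes of $X^{(m)}$ to $\cC$. The same holds for $\cC_1$.
\end{lemma}
\begin{proof}
Let $P$ be the poset of functors from nonempty finite subsets of the ordered set $\nz$ to $\cC$, ordered by restriction. Evaluation at the last element is a functor $P\to\cC$ which is a homotopy equivalence on all fixed sets. So we may assume that $f$ takes values in $|P|$. Its image lies in a finite subcomplex, of dimension less than $1/\epsilon-1$ for some $\epsilon>0$. For large $m$, every barycentric coordinate of $f$ varies by less than $\epsilon$ on each cube $c$ of $X^{(m)}$. The elements of $P$ whose coordinate reaches $\epsilon$ somewhere on $c$ then form a nonempty chain, contained in the support of $f(y)$ for all $y\in c$. Send $c$ to the maximum of this chain. This is an equivariant order-preserving map, and its realization is linearly homotopic to $f$.
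\end{proof}

Such a functor is a pair $(A,B)$ of partial covers with a matching of their new sheets. Pull it back by $\phi$, keeping the notation, and embed $B$ in a $G$-cover $Y$ by Proposition \ref{p:embed}. Put
\[
Z(c):=A(c)\sqcup\big(Y(c)\setminus B(c)\big).
\]
For $c\subset c'$, the bijection between $B(c')\setminus B(c)$ and $A(c')\setminus A(c)$ gives a bijection $Z(c)\to Z(c')$. These bijections are functorial, so $Z$ is a $G$-cover of $X'$. The inclusions $A\subset Z$ and $B\subset Y$ have the same complement, and they define a natural transformation $(A,B)\to(Z,Y)$. Therefore
\begin{equation}\label{e:diff}
\phi^*f=[Z]-[Y]\qquad\text{in }\pi^0_G(X').
\end{equation}
We draw two conclusions. The group $\pi^0_G(X)$ in the first one is the group $\pi^0_\Gamma(\underline E\Gamma)$ of \cite{lueck}.

\begin{theorem}\label{t:burnside}
Let $\Gamma$ be a cubulated hyperbolic group. Every element of $\pi^0_G(X)$ is the difference of the classes of two finite $\Gamma$-sets.
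\end{theorem}
\begin{proof}
The group is finitely generated. Choose $m$ such that Lemma \ref{l:approx} applies to a finite set of generators. Fix a prime $p$, take $\phi$ from Proposition \ref{p:contract}, and let $\Theta$ be the stable $G$-map $X_+\to X'_+\to X_+$ given by the transfer followed by $\phi$. Applying the transfer to \eqref{e:diff}, we see that $\Theta^*f$ is a difference of $G$-covers of $X$ for each generator $f$, and hence for every $f$.

By neutrality, $\Theta$ induces a mod $p$ homology equivalence on all geometric fixed points. These are finite spectra, so $\Theta$ is a $p$-local $G$-equivalence. The quotient of $\pi^0_G(X)$ by the subgroup generated by $G$-covers thus vanishes after localization at $p$. This holds for every $p$.
\end{proof}

\begin{proposition}\label{p:actual}
Let $f:X\to|\cC_1|$ be a $G$-map. Assume that for every $g\neq1$, the number of $g$-fixed points of $f_x$ is zero at all non-isolated points $x$ of $X^g$. Then there is a $G$-cover of $X$ whose fiber at each vertex $v$ is, in the Burnside ring of $G_v$, the sum of $f_v$ and a free $G_v$-set.
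\end{proposition}
\begin{proof}
Here $B$ is free, so we can take $Y$ free in \eqref{e:diff}. Regard $Z$ as a cover of $X$. Its fiber at $v$ is the union of the fibers $Z_z$ at the vertices $z\in X'$ over $v$. For the distinguished lift we have $Z_{v'}=f_v+Y_{v'}$. Suppose that some $g\neq1$ fixes a point of $Z_z$. By \eqref{e:diff} the number of $g$-fixed points of $f_{\phi(z)}$ is then nonzero, so $\phi(z)$ is an isolated point of $X^g$, necessarily a vertex. By Proposition \ref{p:contract}(2), $z$ is its distinguished lift, and so $z=v'$. Thus $G_v$ acts freely on the rest of the fiber.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Covers of orbifolds with cusps}\label{s:cusps}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

From now on $\Gamma$ is an admissible lattice with core $M$. If $\Gamma$ is uniform, it is a cubulated hyperbolic group \cite{km,bw}. Assume in this section that it is not uniform, and let $P_1,\dots,P_s$ be the fundamental groups of the cusps. We reduce to the preceding sections by Dehn filling.

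By Proposition \ref{p:walls} in the appendix, $\Gamma$ acts cocompactly on a CAT(0) cube complex $\tilde Y$ in which each $P_i$ fixes a vertex, the other vertex stabilizers are finite or conjugate to some $P_i$, and cubes of positive dimension have finite stabilizers. We subdivide it once. Let $N_i\subset P_i$ be normal subgroups of finite index, and let $N$ be their normal closure in $\Gamma$. If the $N_i$ avoid a suitable finite set of nontrivial elements, then $N\cap P_i=N_i$ and $\Gamma/N$ is word-hyperbolic \cite{osin}, while $N\backslash\tilde Y$ is a CAT(0) cube complex \cite[Corollary 6.6]{gm}. Thus $\Gamma/N$ is a cubulated hyperbolic group. We choose the $N_i$ to consist of translations and to lie in a torsion-free normal subgroup of finite index of $\Gamma$. We may also ask them to act trivially on any given finite $P_i$-sets.

Apply Lemma \ref{l:girth} to $\Gamma/N$ and let $\Gamma_0$ be the preimage in $\Gamma$ of the resulting subgroup. It is torsion-free and $\Gamma_0\cap P_i=N_i$. Put
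\[
G=\Gamma/\Gamma_0,\qquad X=\Gamma_0\backslash\tilde Y,\qquad M_0=\Gamma_0\backslash\tilde M .
\]
The manifold $M_0$ is bounded by tori. Let $\hat M_0$ be obtained by attaching a cone to each of them. The stabilizers of the cone points are conjugate to the groups $P_i/N_i$.

\begin{lemma}\label{l:cone}
There is a $G$-homotopy equivalence $X\simeq\hat M_0$, compatible with the covers defined by finite $\Gamma/N$-sets, which matches the parabolic vertices with the cone points. A component of $X^g$ which is not a point corresponds to a component of $\hat M_0^g$ which meets $M_0$.
\end{lemma}
\begin{proof}
Attach a cone to each boundary horosphere of $\tilde M$. Both in this space and in $\tilde Y$, every stabilizer is finite or parabolic, a finite subgroup has a contractible fixed set, and an infinite parabolic subgroup has a unique fixed point. The two spaces are therefore $\Gamma$-homotopy equivalent, and we divide by $\Gamma_0$. If a component of $X^g$ is not a point, it contains the image of an interior point of a cube of positive dimension. Then $g$ lifts to an element of finite order fixing that point, and this element also has a fixed point in $\tilde M$.
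\end{proof}

\begin{theorem}\label{t:covers}
If $F\to\partial M$ bounds formally, there is a finite manifold cover of $M$ whose boundary is the union of $F$ and of copies of the torus covers associated with the groups $N_i$.
\end{theorem}
\begin{proof}
The cover $F$ is given by finite $P_i$-sets $S_i$, and we choose $N_i$ acting trivially on $S_i$. Let $W$ be a formal filling, and let $W_0$ and $F_0$ be the induced principal $G$-covers of $W$ and $F$. We have a $G$-map $(W_0,F_0)\to(M_0,\partial M_0)$ which is a cover on the boundary and is covered by a stable isomorphism of tangent bundles. Lift it, up to homotopy, to a neat equivariant embedding in $M_0\times V$ for a large representation $V$. Enlarging $V$ if necessary, the stable isomorphism identifies the normal bundle with $W_0\times V$. The Pontrjagin--Thom collapse gives a stable $G$-map
\[
M_{0+}\to W_{0+}\to EG_+
\]
which restricts on $\partial M_0$ to the transfer class of $F_0$. By \eqref{e:bpq} it is represented by a $G$-map $M_0\to|\cC_0|$ which classifies the pair $(F_0,\emptyset)$ on the boundary.

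The cover $F_0$ is trivial over each torus, so it extends to a $G$-cover of the cones, with fibers $S_i$ at the cone points. Hence our map extends to $\hat M_0\to|\cC_1|$, and by Lemma \ref{l:cone} we obtain $f:X\to|\cC_1|$. For $g\neq1$, the number of $g$-fixed points of its values is zero on every component of the fixed set which meets $M_0$. So Proposition \ref{p:actual} applies and gives a finite $\Gamma$-set $S$. Its restriction to $P_i$ is the union of $S_i$ and of copies of $P_i/N_i$.

A nontrivial element $\gamma\in\Gamma$ of finite order has a nontrivial image $g\in G$ and fixes a vertex of $\tilde Y$, with image $v$ in $X$. It has as many fixed points in $S$ as $g$ has in $f_v$. This number is zero, because $\gamma$ also fixes a point of $\tilde M$. The cover of $M$ associated with $S$ is therefore a manifold.
\end{proof}

This proves the first part of the Main Theorem. In the following case the formal obstruction is just the eta invariant $\eta_{\mathrm{sign}}$ which occurs in the signature formula of \cite{aps1}.

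\begin{corollary}\label{c:four}
Let $M$ be the core of an oriented noncompact arithmetic hyperbolic $4$-manifold. Let $F\to\partial M$ be a cover of constant degree $d$ whose monodromy group over each component has odd order. Then $F$ is, together with tori, the boundary of a finite cover of $M$ if and only if $\eta_{\mathrm{sign}}(F)\in\zz$.
\end{corollary}
\begin{proof}
Flat tori have vanishing eta invariant, so necessity is the theorem of \cite{lr1}. The formal obstruction lies in a bordism group whose Atiyah--Hirzebruch spectral sequence has the terms $H_j(M;\pi^s_{3-j})$. Since $H_3(M;\zz)$ is torsion-free and $\pi_1^s=\pi_2^s=\zz/2$, every element of odd order comes from the subgroup $\zz/3$ of $\pi_3^s=\zz/24$. The class of $F$ equals that of $F-d\,\partial M$. It comes, by duality, from an element of $\pi^0(\partial M)$ pulled back from the reduced cohomotopy of classifying spaces of groups of odd order. So it has odd order, and $F$ is formally bordant, through a manifold $W$, to a framed manifold $S$ which is mapped to a point and represents an element of $\zz/3$.

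Give $M$ a metric which is conformal to the hyperbolic one and is a product near the boundary. Its Pontrjagin form vanishes. Pull back its Levi-Civita connection to the stable tangent bundle of $W$, and extend it over an oriented manifold $W'$ bounded by $S$. The signature formula on $W\cup W'$ gives $\eta_{\mathrm{sign}}(F)\equiv\frac13p_1(W',S)\bmod\zz$. The relative Pontrjagin number modulo $3$ detects $\zz/3\subset\pi_3^s$. So $F$ bounds formally if $\eta_{\mathrm{sign}}(F)$ is an integer.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Flat bundles and their eta invariants}\label{s:flat}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let now $\Gamma$ be admissible and torsion-free, so that $M$ is a manifold, possibly closed. We write $\{\ ,\ \}$ for stable homotopy classes. Let $\mu$ be a finite group of roots of unity. A \emph{$\mu$-cover} of $M$ is a pair $(Z,L)$ consisting of a finite cover and a flat line bundle on it with structure group $\mu$. Equivalently, it is a finite $(\Gamma\times\mu)$-set on which $\mu$ acts freely. Its \emph{class} in $\{M_+,B\mu_+\}$ is the transfer followed by the classifying map of $L$. The word \emph{virtual} refers to formal differences.

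\begin{lemma}\label{l:mu}
Let $\beta$ be a virtual $\mu$-cover of $\partial M$ whose class is the restriction of $u\in\{M_+,B\mu_+\}$. Then $\beta$ extends to a virtual $\mu$-cover of $M$ with class $u$.
\end{lemma}
\begin{proof}
Choose the filling of Section \ref{s:cusps} so that the $N_i$ act trivially in $\beta$. If $M$ is closed, apply Section \ref{s:cube} to $\Gamma$ itself and put $\hat M_0=M_0$. Let $\mu$ act trivially on all spaces. By the tom Dieck splitting, $\{M_+,B\mu_+\}$ is a direct summand of $\pi^0_\mu(M)=\pi^0_{G\times\mu}(M_0)$. The projection onto this summand sends the class of a $(\Gamma\times\mu)$-set to the class of its $\mu$-free part.

By Mayer--Vietoris, $u$ extends to an element of $\pi^0_{G\times\mu}(\hat M_0)$ whose values at the cone points are given by $\beta$. Apply Lemma \ref{l:cone}, and Theorem \ref{t:burnside} for the group $(\Gamma/N)\times\mu$. We obtain a virtual finite $(\Gamma\times\mu)$-set which has class $u$ on $M$ and restricts to $\beta$ on the cusp groups. Its $\mu$-free part is the required extension.
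\end{proof}

If $T$ is a connected, rationally acyclic space, the Bockstein map $K^{-1}(T;\qz/\zz)\to\tilde K^0(T)$ is an isomorphism. For a bundle $V$ on $T$ let $[V]$ be the preimage of $V-\rk V$. This applies to the classifying space of a finite group, and by pull-back it defines the class $[\alpha]\in K^{-1}(\,\cdot\,;\qz/\zz)$ of a flat bundle, as in \cite{aps3}. The direct image $\ind(Z,L)$ of a $\mu$-cover is a flat bundle. For a virtual $\mu$-cover $\gamma$, let $\gamma^0$ be obtained by replacing all line bundles with trivial ones. If $\gamma$ has class $u$ and $L$ denotes the universal line bundle, then
\begin{equation}\label{e:ind}
[\ind(\gamma-\gamma^0)]=u^*[L].
\end{equation}
Indeed, it suffices to check this over the classifying space of a finite group and after applying the Bockstein map. There it says that the transfer in $K$-theory is the direct image.

\begin{theorem}\label{t:flat}
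Let $\alpha$ be a flat bundle on $\partial M$, and let $f\in K^{-1}(M;\qz/\zz)$ restrict to $[\alpha]$. There is a virtual flat bundle $\omega$ on $M$ with $[\omega]=f$ and $\omega|_{\partial M}=\alpha$.
\end{theorem}
\begin{proof}
We pass from bundles to line bundles by Segal's splitting \cite{segal}, in the explicit form related to Brauer induction by Symonds \cite{sym}. Adding a trivial bundle, we may assume that $\alpha$ has rank $m>n$. Let $T$ be the homotopy fiber of the rational Chern classes $BU(m)\to\prod_{j\leq m}K(\qz,2j)$, and let $V$ be the universal bundle. The space $T$ is connected and rationally acyclic, and $[V]$ makes it a classifying space for $K^{-1}(\,\cdot\,;\qz/\zz)$ on complexes of dimension at most $n$. So $f$ is a map $M\to T$ which extends, up to homotopy, the map defined by $\alpha$.

Let $\kappa\in\{BU(m)_+,\cz P^\infty\}$ be the Becker--Gottlieb transfer of the projective bundle of $V$, followed by the classifying map of the tautological line bundle. Over the classifying space of a closed subgroup of $U(m)$, this transfer is the alternating sum of the transfers of the orbits in an equivariant cell decomposition of $\cz P^{m-1}$ \cite{fesh}. For the maximal torus only the $m$ fixed points contribute. Since restriction to the maximal torus is injective in $K$-theory, we get $\kappa^*(L-1)=V-m$.

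For a finite group $H$ acting on $\cz^m$, the same formula expresses $\kappa$ through the virtual $\mu$-cover
\[
\beta=\sum_e(-1)^{\dim e}\,(H/H_e,L_e).
\]
Here $e$ runs over the orbits of cells, and $L_e$ is the character by which the stabilizer $H_e$ acts on the tautological line over $e$. The fixed set of $h\in H$ is the union of the projective spaces of its eigenspaces, and the Euler characteristic of each is the dimension of the eigenspace. Comparing characters, we see that $\ind\beta$ is the given representation and $\ind\beta^0$ is trivial of rank $m$. Apply this to the holonomy of $\alpha$ on each component. We obtain a virtual $\mu$-cover $\beta$ of $\partial M$ with $\ind(\beta-\beta^0)=\alpha-m$.

Let $\mu_\infty$ be the group of all roots of unity. The stable cofiber of $B\mu_\infty\to\cz P^\infty$ is a rational spectrum with homotopy in positive even degrees. Hence a stable map to $\cz P^\infty$ from a connected rationally acyclic space, with a disjoint base point, lifts uniquely to $B\mu_\infty$. Let $\sigma\in\{T_+,B\mu_\infty\}$ be the lift of $\kappa$. Comparing Bocksteins gives $\sigma^*[L]=[V]$. Uniqueness over the spaces $BH$ shows that $\sigma\circ f$ restricts on $\partial M$ to the class of $\beta-\beta^0$; here $B\mu_\infty$ is viewed as a stable summand of $B\mu_{\infty+}$. As $M$ is compact, we may replace $\mu_\infty$ by a sufficiently large finite subgroup $\mu$ in this statement.

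By Lemma \ref{l:mu}, $\beta-\beta^0$ extends to a virtual $\mu$-cover $\gamma$ of $M$ with class $\sigma\circ f$. Note that $\gamma^0$ restricts to zero on $\partial M$. Thus $\omega=\ind(\gamma-\gamma^0)+m$ restricts to $\alpha$, and $[\omega]=f$ by \eqref{e:ind}.
\end{proof}

\begin{corollary}\label{c:closed}
If $M$ is closed, every element of $K^{-1}(M;\qz/\zz)$ is the class of a flat bundle. In particular, every complex vector bundle on $M$ with torsion Chern classes is stably isomorphic to a flat bundle.
\end{corollary}
\begin{proof}
Write the element as $[\omega_1]-[\omega_0]$. The group is torsion, so $-[\omega_0]$ is a positive multiple of $[\omega_0]$. For the second assertion, the Bockstein map is onto the torsion subgroup of $K^0(M)$.
\end{proof}

\begin{proof}[Proof of parts \textup{(2)} and \textup{(3)} of the Main Theorem]
For a finite complex or pair, $K^j(\,\cdot\,;\qz/\zz)=\mathrm{Hom}(K_j(\,\cdot\,),\qz/\zz)$. The index theorem for flat bundles \cite[Theorem 5.3]{aps3} states that, up to a sign fixed by conventions,
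\[
\rho(S,E,\alpha)=\langle[\alpha],E\cap[S]\rangle,
\]
where $[S]\in K_1(S)$ is the spin fundamental class. For closed $M$ of odd dimension, $E\mapsto E\cap[M]$ is an isomorphism $K^0(M)\to K_1(M)$. So part (3) is Corollary \ref{c:closed}.

For $M$ of even dimension, the cap product identifies $K^0(M)$ with $K_0(M,\partial M)$, and the boundary of $E\cap[M]$ is $E|_{\partial M}\cap[\partial M]$. Hence all the numbers $\rho(\partial M,E,\alpha)$ vanish if and only if the coboundary of $[\alpha]$ in $K^0(M,\partial M;\qz/\zz)$ vanishes, that is, if and only if $[\alpha]$ extends to $M$. By Theorem \ref{t:flat} this is equivalent to $\alpha=(\omega_1-\omega_0)|_{\partial M}$ for some flat bundles $\omega_0,\omega_1$ on $M$. Since representations of finite groups are semisimple, this equality is the isomorphism stated in part (2).
\end{proof}

\begin{remark}
If $M$ is a spin manifold of odd dimension, $[\alpha]$ extends to $M$ if and only if its pull-back extends to $M\times S^1$. So part (2) holds in odd dimensions as well, with the condition $\rho(\partial M\times S^1,E,\alpha)=0$ for all bundles $E$ on $M\times S^1$.
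\end{remark}

\appendix
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Walls which avoid the cusps}\label{s:walls}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The totally geodesic hypersurfaces of a noncompact arithmetic manifold of large dimension all run into the cusps. Proposition \ref{p:actual} requires isolated fixed points, so we need different walls.

\begin{proposition}\label{p:walls}
A non-uniform admissible lattice $\Gamma$ acts cocompactly on a \textup{CAT(0)} cube complex such that each maximal parabolic subgroup is the stabilizer of a vertex, and all other cubes have finite stabilizers.
\end{proposition}

We use the boundary criterion of Bergeron and Wise \cite{bw}, in the form given by Einstein and Groves \cite[Theorem 2.6]{eg}. For a lattice in dimension $n\geq3$ it implies the following. Suppose that for any two distinct points of $S^{n-1}=\partial\hh^n$ there is a convex cocompact subgroup $H\subset\Gamma$, with limit set $\partial H$, such that the two points lie in different $H$-orbits of components of $S^{n-1}\setminus\partial H$. Then $\Gamma$ acts cocompactly on the cube complex dual to the walls of finitely many such subgroups, the maximal parabolic subgroups are elliptic, and each infinite cube stabilizer has finite index in one of them. Wall stabilizers are convex cocompact, so they contain no parabolic element. Hence cubes of positive dimension have finite stabilizers, and the proposition follows.

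For $n=3$ the required subgroups are the closed quasi-Fuchsian surface groups of Cooper and Futer \cite{cf}. An arithmetic lattice has a commensurator which is dense in the identity component of $\mathrm{Isom}(\hh^n)$, so any two distinct points of $S^{n-1}$ can be moved into any two nonempty open sets. It is then enough to prove the next lemma.

\begin{lemma}
Let $\Gamma=\mathrm{O}^+(q,\zz)$, where $q$ is an isotropic integral form of signature $(n,1)$, $n\geq3$. There exist a convex cocompact subgroup $H\subset\Gamma$ and an $H$-invariant open set $U\subset S^{n-1}\setminus\partial H$ which is neither empty nor dense, and whose frontier lies in $\partial H$.
\end{lemma}
\begin{proof}
Choose a union $\cH$ of finitely many $\Gamma$-orbits of rational hyperplanes which contains, for each parabolic point, $n-1$ hyperplanes through it with linearly independent normal directions in the horosphere. This family is locally finite. Choose the invariant family of disjoint closed horoballs so small that a member of $\cH$ meets only those centered on its boundary.

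\emph{A sparse subfamily.} Put $d=(n+1)^2$ and fix a large number $L$. Fix also a ball $B_0$ of radius $L$ centered on the axis of a given loxodromic element of $\Gamma$. For a large prime $p$ let $\Gamma(p)$ be the principal congruence subgroup, whose index is at most $p^d$. Select each $\Gamma(p)$-orbit in $\cH$ independently with probability $p^{-1/2}$. We claim that with probability tending to $1$ as $p\to\infty$:
\begin{itemize}
\item[(i)] the selected hyperplanes cut each horosphere into bounded polytopes;
\item[(ii)] a ball of radius $L$ centered in $\tilde M$ meets at most $2d$ selected hyperplanes;
\item[(iii)] $B_0$ meets no selected hyperplane.
\end{itemize}
Indeed, let $v^\perp\in\cH$ pass through the parabolic point given by an integral isotropic vector $\xi$. The powers of a suitable translation move $v$ to $v+jc\,\xi$, $j\in\zz$, with $c\neq0$. For large $p$ this gives $p$ parallel hyperplanes in distinct $\Gamma(p)$-orbits. If one of them is selected, so are all its translates under $\Gamma(p)$. Thus (i) fails with probability $O(p^de^{-\sqrt p})$. There are finitely many $\Gamma$-orbits of sets of $2d+1$ hyperplanes meeting a ball as in (ii), and for large $p$ the members of such a set lie in distinct $\Gamma(p)$-orbits. Thus (ii) fails with probability $O(p^{d-(2d+1)/2})$. Finally (iii) fails with probability $O(p^{-1/2})$. Fix a selection with these three properties, and let $\Omega$ be the union of the selected hyperplanes and of all the horoballs.

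\emph{Shortest paths in $\Omega$.} The constants in this paragraph are independent of $L$ and $p$. By local finiteness, and cocompactness on $\tilde M$, there is $\epsilon>0$ such that two points of $\Omega$ at distance at most $\epsilon$ are joined in $\Omega$ by a path of length at most $1$. A shortest path in $\Omega$ meets each selected hyperplane and each horoball in a geodesic segment, if at all. By (ii), a subpath of length at most $L$ consists of at most $4d+1$ geodesic segments. Suppose that its length exceeds the distance between its ends by $\lambda$. By tree approximation, two of the segments run in opposite directions at bounded distance from each other, along a stretch whose length tends to infinity with $\lambda$. For large $\lambda$ they come within $\epsilon$ near the middle of this stretch, which gives a shortcut. So $\lambda$ is bounded. By the local-to-global principle and the stability of quasigeodesics \cite{cdp}, there is a constant $C$ such that, for all large $L$, every shortest path in $\Omega$ is at Hausdorff distance at most $C$ from the geodesic with the same ends.

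It follows that $\Omega$ is disconnected if $L$ is large. Otherwise a shortest path between distant translates of a point of $\Omega$ under the loxodromic element would follow the axis through $B_0$. By (iii) it would lie there in a single horoball. But the axis meets the $(C+1)$-neighborhoods of the horoballs in segments of uniformly bounded length.

\emph{The subgroup.} The selected hyperplanes cut $\hh^n$ into closed convex cells. By (i), a cell meets a horoball, if at all, in a vertical prism over a bounded polytope. Since $\Omega$ is disconnected, some cell $P$ has facets in two components of $\Omega$. Let $\Omega_1$ be one of them, and let $H$ be the stabilizer in $\Gamma(p)$ of both $P$ and $\Omega_1$. It acts cocompactly on $\Sigma=P\cap\Omega_1\cap\tilde M$.

A segment from a point of $P$ to a point of $\Omega_1$ meets $P\cap\Omega_1$. For if it leaves $P$ through a facet, the connected set $\Omega_1$ meets the hyperplane of that facet, and so contains it. A geodesic with ends in $\Sigma$ lies in $P$ and within distance $C$ of $\Omega_1$, hence within distance $C$ of $P\cap\Omega_1$. It enters the prisms only to a bounded depth. So $\Sigma$ is quasiconvex, $H$ is convex cocompact, and $\partial H$ is the set of limit points of $\Sigma$.

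Each facet of $P$ cuts off an open disc in $S^{n-1}$, on the side away from $P$. Let $U$ be the union of the discs of the facets in $\Omega_1$, together with the ideal vertices of the prisms in $P\cap\Omega_1$. Define $U'$ in the same way from the other components of $\Omega$. Both sets are open, nonempty, $H$-invariant and disjoint from $\partial H$. They are disjoint from each other, because the hyperplanes of two facets meet if their discs do.

Let $z$ be a point of the frontier of $U$. It lies in no disc, so the ray to $z$ from an interior point of $P$ stays in the interior of $P$. The rays to nearby points in the discs of $U$ leave $P$ through facets in $\Omega_1$, and their exit points converge to $z$. Thus $z$ is a limit point of $P\cap\Omega_1$. It is not the ideal vertex of a prism, and the prisms have uniformly bounded bases, so $z$ is a limit point of $\Sigma$.
\end{proof}

\end{document}
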